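# The longest path in a random acyclic orientation of a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of Cameron, Khera and Lundberg found the limit law of the longest path in a uniform acyclic orientation of $K_{n,n}$. They asked what happens on an Erdős–Rényi graph. We show that there is a phase transition at average degree 2. Below it the longest path is logarithmic, with an explicit constant. Above it the longest path has order $np^{1/3}$, and so order $n^{2/3}$ when the average degree is bounded. For fixed $p$ we identify the leading constant. We also show that above the transition the spanning forests outnumber the acyclic orientations by a factor $\exp(\Theta(np^{2/3}))$.

## 1 Introduction

Let $g$ be a graph on $[n]=\{1,\dots,n\}$, and let $a(g)$ denote the number of its acyclic orientations. By a theorem of Stanley [15], $a(g)$ is the absolute value of the chromatic polynomial at $-1$, which is the Tutte evaluation $T_g(2,0)$. For an acyclic digraph $D$, let $H=H(D)$ denote the number of arcs in a longest directed path.

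Cameron asked for the distribution of $H$ when $D$ is uniform among the acyclic orientations of a given graph. Khera and Lundberg [12] proved a central limit theorem for $K_{n,n}$. In Section 5 of their paper they posed the same problem for complete multipartite graphs, and for a graph that is first sampled from a model such as $G(n,p)$. The multipartite problem was recently treated by Corcoran, Lundberg and Rodriguez [6]. Both works start from an exact generating function. This article concerns the random graph problem.

Two related models are well studied. In the first, $G(n,p)$ is oriented along a fixed ordering of the vertices; see Albert and Frieze [2]. When $np$ is bounded, a first moment bound gives $H=O(\log n/\log\log n)$ in that model.

In the second, each graph is weighted by its number of acyclic orientations. For $p=1/2$ this gives the uniform acyclic digraph, and McKay [14] showed that $H$ is asymptotically normal with mean about $0.764334\,n$. In the sparse case, Dovgal et al. [7] found a factor $\exp(-\Theta(n^{1/3}))$ in the probability that a supercritical random digraph is acyclic. This weighting distorts a sparse graph substantially; for instance, every isolated edge doubles its weight. Estimates for the second model therefore do not transfer to a typical sparse $G(n,p)$.

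Throughout, $G$ is sampled first, and $D$ is then uniform among the acyclic orientations of $G$. We write *whp* for "with probability tending to 1 as $n\to\infty$".

**Theorem 1.** *Let $G=G(n,p)$.*

(a) *If $np\to d\in(0,2)$, then $H/\log n\to 1/\log(2/d)$ in probability.*

(b) *For every $\delta>0$ there are $c,C>0$ such that, if $(2+\delta)/n\le p\le 1$, then whp*
$$c\,np^{1/3}\le H\le C\,np^{1/3}.$$

(c) *If $p\in(0,1)$ is fixed, then $H/n\to\lambda(p)$ in probability, where $\lambda(p)$ is defined in Section 1.2.*

We do not treat the critical case $np\to2$. We also do not identify the constant in (b) when $p\to0$, or the law of the fluctuations.

### 1.1 Random forest interpretation

Part (b) does not require independent edges. Fix $\Lambda\ge1$. Call a random graph $G$ on $[n]$ *$(p,\Lambda)$-tolerant* if, for every pair $e$ of vertices, almost surely
$$p\le \mathbb P(e\in G\mid \text{the states of all other pairs})\le\Lambda p .$$
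The graph $G(n,p)$ is $(p,1)$-tolerant. Other examples are block models with comparable edge probabilities and the random-cluster model on $K_n$ with a fixed cluster weight. We set
$$w=p^{-1/3},\qquad N=np^{2/3}=n/w^2=pnw .$$
If $np\ge1$, then $1\le w\le n^{1/3}\le N$.

**Theorem 2.** *Fix $\delta>0$ and $\Lambda\ge1$. There are $c,C>0$ such that, for all large $n$ and every $(p,\Lambda)$-tolerant $G$ with $np\ge2+\delta$,*
$$\mathbb P\big(c\,np^{1/3}\le H\le C\,np^{1/3}\big)\ge1-\exp(-cN/\log n).$$

Let $f(g)=T_g(2,1)$ denote the number of spanning forests of $g$. Bencs and Csikvári [4] showed that $f$ and $a$ have the same exponential growth rate on regular graphs of large girth. For our random graphs we find the order of the correction.

**Theorem 3.** *Under the assumptions of Theorem 2 there are $c,C>0$ such that whp*
$$\exp(c\,np^{2/3})\le \frac{f(G)}{a(G)}\le\exp(C\,np^{2/3}).$$

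The following heuristic explains the exponents. An acyclic orientation can be encoded by a breadth-first spanning forest in which no edge of $G$ joins two *cousins*, that is, two vertices at the same height. Suppose the levels of the forest have size about $z$, so that its height is about $n/z$. Being this thin costs a random forest a factor $\exp(-n/z^2)$. Avoiding edges between cousins costs a factor $\exp(-pnz)$. The two costs balance at $z=w$, where both equal $\exp(-N)$.

The difficulty is the normalization $1/a(G)$, which we cannot compute. We only use that it changes by a factor of at most 2 when an edge is added. This is enough to bound the number of cousins in terms of the height, by cutting and reattaching branches of the forest.

### 1.2 The dense case

Fix $p\in(0,1)$, put $q=1-p$, and let
$$\varphi(x)=\sum_{j\ge0}\frac{(-x)^j}{j!}\,q^{\binom j2}.$$
Let $\xi$ be the least positive zero of $\varphi$. With the convention $q^\infty=0$, define
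$$P(i,j)=\frac{\xi^j q^{\binom j2}(1-q^i)^j}{j!}\cdot\frac{\varphi(q^j\xi)}{\varphi(q^i\xi)},\qquad i\in\{1,2,\dots,\infty\},\ j\ge1. \tag{1}$$
We show in Section 6 that $\xi$ exists and that $P$ is the transition matrix of a Markov chain whose stationary law has a finite mean $\mu$. The constant in Theorem 1(c) is $\lambda(p)=1/\mu$.

For $p=1/2$ this is McKay's constant, and the chain is essentially the one used by Kuipers and Moffa [13] to sample large acyclic digraphs.

### 1.3 Overview of the paper

In Section 2 we encode orientations by forests and introduce weights on forests. Section 3 contains the height and cousin estimates. In Section 4 we prove Theorems 2 and 3, and hence Theorem 1(b). Parts (a) and (c) are proved in Sections 5 and 6.

## 2 Preliminaries

We identify a graph on $[n]$ with its edge set, and all forests have vertex set $[n]$. In a digraph, each vertex counts as its own ancestor and its own descendant. An *antichain* is a set of vertices with no directed path between two distinct members.

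### 2.1 Forest constructions

The encoding below is a version of classical correspondences between acyclic orientations and forests; see Greene and Zaslavsky [10] and Gessel and Sagan [8].

Fix a total order $\prec$ on $[n]$ and a nonempty set $R\subset[n]$. A forest $F$ is *$R$-separated* if no component contains two vertices of $R$. Its *blocks* are as follows. The block $B_0$ is the union of the components that meet $R$. The blocks $B_1,B_2,\dots$ are the other components, in the order of their $\prec$-least vertices.

Root each component in $B_0$ at its vertex in $R$, and root every other component at its $\prec$-least vertex. Let $\operatorname{ht}(x)$ be the distance from $x$ to its root. Let $\Pi(F)$ be the set of pairs $\{x,y\}$ of distinct vertices in a common block such that either

- $\operatorname{ht}(x)=\operatorname{ht}(y)$, or
- $\operatorname{ht}(y)=\operatorname{ht}(x)+1$ and $x$ strictly precedes the parent of $y$ in the order $\prec$.

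Note that $\Pi(F)\cap F=\emptyset$.

**Lemma 1.** *For each graph $g$ there is a bijection between the acyclic orientations $D$ of $g$ in which $R$ is an antichain and the $R$-separated forests $F\subset g$ with $\Pi(F)\cap g=\emptyset$. Under this bijection $B_0$ is the set of descendants of $R$, and $\operatorname{ht}(x)$ is the length of a longest directed path that ends at $x$ and lies in the block of $x$.*

*Proof.* Given $D$, let $B_0$ be the set of descendants of $R$. Inductively, delete the blocks already found, and let $B_i$ be the set of vertices reachable in the remaining digraph from its $\prec$-least vertex. No arc goes from a block to a later block. The sources of $D[B_0]$ are the vertices of $R$, and for $i\ge1$ the only source of $D[B_i]$ is its least vertex.

Let $h(y)$ be the length of a longest path that ends at $y$ and lies in its block. Then $h$ strictly increases along arcs within a block. If $h(y)>0$, then $y$ has a neighbour $x$ in its block with $h(x)=h(y)-1$. Take the $\prec$-least such neighbour as the parent of $y$. This gives an $R$-separated forest $F\subset g$ with the same blocks, with $\operatorname{ht}=h$, and with $\Pi(F)\cap g=\emptyset$.

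Conversely, given such an $F$, orient the edges of $g$ within a block towards the greater height. There are no ties, since $\Pi(F)\cap g=\emptyset$. Orient the edges between blocks towards the earlier block. The result is acyclic, and $R$ is an antichain in it. Every vertex is reachable from its root along $F$, so the construction above returns the same blocks and $h=\operatorname{ht}$. The second condition in the definition of $\Pi(F)$ shows that it returns the same parents. ∎

When $R$ is a single vertex, every forest is $R$-separated, and the lemma encodes all $a(g)$ orientations.

### 2.2 Weights defined on the forests

From here to the end of Section 4, $G$ is $(p,\Lambda)$-tolerant and $\theta=2\Lambda$. Let $\psi$ be either of the functions $a$ and $f$. For $e\notin g$,
$$\psi(g)\le\psi(g+e)\le2\psi(g). \tag{2}$$
Indeed, an acyclic orientation of $g$ extends to $g+e$ in one or two ways, and deleting $e$ maps the forests of $g+e$ that contain $e$ injectively to forests of $g$.

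Define a finite measure on graphs by $Q(g)=\mathbb P(G=g)/\psi(g)$. For a forest $F$ and a set $\Pi$ of pairs disjoint from $F$, put
$$W(F)=Q(g\supset F),\qquad W(F;\Pi)=Q(g\supset F,\ g\cap\Pi=\emptyset).$$
The total weight of all forests is
$$Z=\sum_F W(F)=\mathbb E\big[f(G)/\psi(G)\big].$$
Finally, give each acyclic digraph $D$ the mass $\nu(D)=Q(g)$, where $g$ is its underlying graph. When $\psi=a$, the measure $\nu$ is the law of our random orientation. When $\psi=f$, we have $Z=1$.

**Lemma 2.**

(i) *If $e\notin g$, then $Q(g+e)\ge\frac p2Q(g)$. If $F$ and $F+e$ are distinct forests, then $\frac p2W(F)\le W(F+e)\le\Lambda pW(F)$.*

(ii) *If $|F|=|F'|$ and $|F\setminus F'|\le j$, then $W(F)\le\theta^jW(F')$.*

(iii) *$W(F;\Pi)\le\exp(-p|\Pi|/2)\,W(F)$. If $\Lambda p\le\frac12$, then also $W(F;\Pi)\ge\exp(-2\Lambda p|\Pi|)\,W(F)$.*

*Proof.* By (2), dividing by $\psi$ multiplies the odds of $g+e$ against $g$ by a factor in $[\frac12,1]$. Hence
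$$\tfrac p2\big(Q(g)+Q(g+e)\big)\le Q(g+e)\le\Lambda p\big(Q(g)+Q(g+e)\big).$$
Summing over $g$ shows that, for any event $\mathcal A$ that does not depend on the state of $e$,
$$\tfrac p2Q(\mathcal A)\le Q(\mathcal A,\ e\in g)\le\Lambda p\,Q(\mathcal A).$$
These two displays give (i). For (ii), use (i) to compare both weights with $W(F\cap F')$. For (iii), exclude the pairs of $\Pi$ one at a time, and use $1-t\le \exp(-t)$ together with $1-t\ge\exp(-2t)$ for $0\le t\le\frac12$. ∎

## 3 Height and cousin estimates

Fix a vertex $\rho$, and write $d_F$ for the distance in $F$. For $L\ge0$, let $\Omega_L$ be the set of pairs $(F,v)$ with $d_F(\rho,v)=L$, and put
$$M(L)=\sum_{(F,v)\in\Omega_L}W(F).$$
Thus $M(0)=Z$, $M(L)\le nZ$, and $M(L)=0$ for $L\ge n$.

Both lemmas in this section compare a long path with a branching subtree of the same size. For uniform trees, this comparison underlies Aldous's line-breaking construction [3] and the Foata–Fuchs bijection, as presented in [1]. It changes few edges, so Lemma 2(ii) lets us apply it to the weights $W$.

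### 3.1 Long paths

**Lemma 3.** *For all $L\ge0$,*
$$M(L)\le3nZ\exp\Big(-\frac{L^2}{27\theta n}\Big).$$

*Proof.* We may assume $2\le L<n$. Put $k=\lfloor L/2\rfloor\ge L/3$ and $j=\lfloor k^2/(3\theta n)\rfloor\le k$. We claim that $M(L)\le nZ\,3^{-j}$, which implies the lemma. The claim is clear if $j=0$, so suppose $j\ge1$.

Take $(F,v)\in\Omega_L$, and let $\rho=x_0,\dots,x_L=v$ be the path from $\rho$ to $v$. Choose
$$k\le i_1<\dots<i_j\le L-1,\qquad b_1,\dots,b_j\in\{0,\dots,k-1\}.$$
There are $\binom{L-k}{j}k^j\ge(k^2/j)^j$ choices. For each $t$, replace the edge $x_{i_t}x_{i_t+1}$ by $x_{b_t}x_{i_t+1}$. This gives a forest $F'$ with $W(F)\le\theta^jW(F')$. Record the list of vertices
$$(y_0,\dots,y_j)=(x_{i_1},\dots,x_{i_j},x_L).$$

The forest $F'$ and this list determine all the original data. Indeed, the path in $F'$ from $\rho$ to $y_0$ is $x_0,\dots,x_{i_1}$. For $t\ge1$, the path from $y_t$ towards $\rho$ runs backwards through the $t$-th detached segment and then first meets $x_0,\dots,x_{i_1}$ at $x_{b_t}$.

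There are at most $n^{j+1}$ lists, so $(k^2/j)^jM(L)\le\theta^jn^{j+1}Z$. Therefore
$$M(L)\le nZ(\theta nj/k^2)^j\le nZ\,3^{-j}.\qquad∎$$

### 3.2 Cousins

Take $R=\{\rho\}$ and let $\prec$ be a uniformly random order. A component that does not contain $\rho$ is then rooted at a uniform vertex. Let $K(F)$ be the number of ordered pairs $(x,y)$ in a common component with $|\operatorname{ht}(x)-\operatorname{ht}(y)|\le1$. Then $|\Pi(F)|\le K(F)$.

The quantity $K$ is a variant of the cousin statistic that Clancy [5] compares with the height statistic in uniform and Galton–Watson forests. For our weights the comparison takes the following form.

**Lemma 4.** *For all $L\ge0$,*
$$\sum_{(F,v)\in\Omega_L}W(F)\,\mathbb E_\prec K(F)\le\sum_{s\ge0}\Big(6\theta^2(L+1)(s+1)+\frac{6\theta}p\Big)M(L+s).$$

*Proof.* Let $(F,v)\in\Omega_L$, and let $\gamma$ be the path from $\rho$ to $v$. We move the branches leading to $x$ and $y$ to the end of $\gamma$.

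*Pairs in the component of $\rho$.* Let $\gamma_x$ be the path from $\gamma$ to $x$. It leaves $\gamma$ at some height $b\in\{0,\dots,L\}$ and has $s_1\ge0$ vertices outside $\gamma$. Let $\gamma_y$ be the path from $\gamma\cup\gamma_x$ to $y$. It leaves $\gamma\cup\gamma_x$ at some vertex $z$ and has $s_2\ge0$ further vertices. Put $s=s_1+s_2$.

List the vertices of $\gamma$, then the $s_1$ new vertices of $\gamma_x$, and then the $s_2$ new vertices of $\gamma_y$, each group in order of height. Make each listed vertex other than $\rho$ a child of its predecessor in the list, and leave all other parents unchanged. At most two parents change. We obtain $(F',v')\in\Omega_{L+s}$, where $v'$ is the last listed vertex, and $W(F)\le\theta^2W(F')$.

The list is the path from $\rho$ to $v'$ in $F'$. Hence $(F,v,x,y)$ is determined by $(F',v')$ together with $s_1$, $b$ and $z$. There are at most $(s+1)(L+1)$ choices for $s_1$ and $b$. These fix the heights in $F$ of all vertices of $\gamma\cup\gamma_x$, and each height occurs there at most twice. Since
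$$|\operatorname{ht}(z)+s_2-(b+s_1)|\le1,$$
there are at most six choices for $z$. This gives the first term of the bound.

*Pairs in other components.* Their contribution to $\mathbb E_\prec K(F)$ is
$$\sum_{B}\frac1{|B|}\,\#\big\{(r,x,y)\in B^3:\ |d_F(r,x)-d_F(r,y)|\le1\big\},$$
where $B$ runs over the components that do not contain $\rho$. Fix such a triple and root $B$ at $r$. Let $\gamma_x$ be the path from $r$ to $x$, with $s_1\ge1$ vertices. Let $\gamma_y$ be the path from $\gamma_x$ to $y$, which leaves $\gamma_x$ at $z$ and has $s_2\ge0$ further vertices. Then $s=s_1+s_2\le|B|$.

Append these $s$ vertices to $\gamma$ as before. This adds the edge $vr$ and moves at most one other edge. We obtain $(F',v')\in\Omega_{L+s}$ with $W(F)\le(2\theta/p)W(F')$.

The original data are determined by $(F',v')$, $s_1$ and $z$. There are at most $s$ choices for $s_1$, and then at most three for $z$. The factor $1/|B|\le1/s$ cancels the factor $s$, which gives the second term. ∎

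### 3.3 The total weight

**Proposition 1.** *There is $C_0=C_0(\Lambda)$ such that, if $np\ge1$, then*
$$\mathbb E\big[f(G)/a(G)\big]\le\exp(C_0N).$$

*Proof.* Take $\psi=a$, so that the left side is $Z$. Suppose first that $\Lambda p\le\frac12$. In this proof $C$ denotes constants that depend only on $\Lambda$.

Choose $L$ to maximize $M(L)\exp(L/w)$. Then
$$Z\le M(L)\exp(L/w),\qquad M(L+s)\le M(L)\exp(-s/w)\quad(s\ge0). \tag{3}$$
The first inequality and Lemma 3 give $L^2/(27\theta n)\le L/w+\log(3n)$. Since $n/w\ge n^{2/3}$, it follows that
$$L+1\le Cn/w. \tag{4}$$

Give $(F,v)\in\Omega_L$ the probability $W(F)/M(L)$, choose $\prec$ independently, and let $\bar K$ be the mean of $K(F)$. As $w\ge1$,
$$\sum_{s\ge0}\exp(-s/w)\le2w,\qquad\sum_{s\ge0}(s+1)\exp(-s/w)\le4w^2.$$
Lemma 4, (3) and (4) now give
$$p\bar K\le24\theta^2(L+1)pw^2+12\theta w\le CN. \tag{5}$$

For each order $\prec$, Lemma 1 gives
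$$\sum_FW(F;\Pi(F))=\sum_gQ(g)a(g)=1.$$
Each forest occurs in at most $n$ pairs of $\Omega_L$. By Lemma 2(iii) and Jensen's inequality,
$$n\ge\sum_{(F,v)\in\Omega_L}\mathbb E_\prec W(F;\Pi(F))\ge M(L)\exp(-2\Lambda p\bar K).$$
Combining this with (3), (4) and (5), we get
$$Z\le n\exp(L/w+2\Lambda p\bar K)\le\exp(C_0N).$$

Now suppose that $\Lambda p>\frac12$. Then $N\ge(2\Lambda)^{-2/3}n$, so it suffices to show that $f(g)\le\exp(n)\,a(g)$ for every $g$. This follows from known bounds [9, 11], whose proofs we recall.

Write $d_v$ for the degree of $v$. A forest is determined by giving each vertex a parent or none, so $f(g)\le\prod_v(d_v+1)$. Adding a vertex with $k$ neighbours multiplies $a$ by at least $k+1$, as one sees by inserting it into a linear extension of each orientation. Add the vertices in a uniformly random order. The number of earlier neighbours of $v$ is then uniform on $\{0,\dots,d_v\}$, so
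$$\log a(g)\ge\sum_v\frac{\log((d_v+1)!)}{d_v+1}\ge\sum_v\log(d_v+1)-n.\qquad∎$$

## 4 The supercritical phase

Assume that $np\ge2+\delta$, and put $\varepsilon=\delta/(8+4\delta)$, so that
$$(1-2\varepsilon)\,np/2\ge1+\delta/4.$$
For an integer $m\ge1$, let $\mathcal G_m$ be the set of acyclic digraphs in which some set of at most $m$ vertices has at least $\varepsilon n$ descendants or at least $\varepsilon n$ ancestors.

The next lemma is the only place where the threshold 2 is used.

**Lemma 5.** *We have $\mathbb P(D\notin\mathcal G_m)\le n(1+\delta/4)^{-m}$.*

*Proof.* Take $\psi=a$. For an acyclic digraph $D$, let $S(D)$ be the set of descendants of the vertex $1$. A *move* adds an arc $x\to u$, where $x\in S(D)$, $u\notin S(D)$, and $u$ is not an ancestor of $x$. Such vertices $x$ and $u$ are not adjacent in $D$, and the resulting digraph $D'$ is acyclic. By Lemma 2(i), $\nu(D')\ge\frac p2\nu(D)$.

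In $D'$, every path from $1$ to $u$ ends with the new arc. Hence $D'$ and $u\in S(D')$ determine the move. So at most $|S(D')|$ digraphs lead to $D'$ in one move.

Consider all sequences of $m$ moves $D_0,D_1,\dots,D_m$ with $D_0\notin\mathcal G_m$, and put
$$\Sigma=\sum_{D_0,\dots,D_m}\nu(D_m)\prod_{i=1}^m\frac1{|S(D_i)|}.$$
Summing over $D_0$, then over $D_1$, and so on shows that $\Sigma\le1$.

For a lower bound, let $i<m$, and let $x_t\to u_t$, $t\le i$, be the arcs added so far. Every vertex of $S(D_i)$ is a descendant in $D_0$ of $\{1,u_1,\dots,u_i\}$. Every ancestor of a vertex $x$ in $D_i$ is an ancestor in $D_0$ of $\{x,x_1,\dots,x_i\}$. Both sets have at most $m$ elements, and $D_0\notin\mathcal G_m$. Thus at least $(1-2\varepsilon)n\,|S(D_i)|$ moves are available from $D_i$.

Each term of $\Sigma$ is at least
$$\frac1n\Big(\frac p2\Big)^m\nu(D_0)\prod_{i=0}^{m-1}\frac1{|S(D_i)|}.$$
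Summing over $D_m$, then over $D_{m-1}$, and so on gives
$$\Sigma\ge n^{-1}(1+\delta/4)^m\,\mathbb P(D\notin\mathcal G_m).\qquad∎$$

**Lemma 6.** *Let $\psi\in\{a,f\}$ and let $\ell\ge1$ be an integer. Then*
$$\nu(H\ge\ell)\le3n^2Z\exp\Big(-\frac{\ell^2}{27\theta n}\Big). \tag{6}$$
*If $\ell\le\varepsilon n/2$, then also*
$$\nu(H<\ell,\ D\in\mathcal G_m)\le2n^mZ\exp\Big(-\frac{\varepsilon^2pn^2}{8\ell}\Big). \tag{7}$$

*Proof.* Suppose that $D$ has a path of length $\ell$ starting at $\rho$. Apply Lemma 1 with $R=\{\rho\}$. The path lies in $B_0$, so the forest has a vertex at distance $\ell$ from $\rho$. The total $\nu$-mass of these digraphs is therefore at most $M(\ell)$. Lemma 3 and a sum over $\rho$ give (6).

Reversing all arcs preserves $\nu$ and $H$. So for (7), at the cost of a factor 2, we may assume that some set $R$ with $|R|\le m$ has at least $\varepsilon n$ descendants. Discarding the vertices of $R$ that descend from other vertices of $R$, we may also assume that $R$ is an antichain. There are at most $n^m$ choices for $R$.

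Fix $R$ and apply Lemma 1. Then $|B_0|\ge\varepsilon n\ge2\ell$, and all heights are less than $\ell$. Let $z_h$ be the number of vertices of $B_0$ at height $h$. By the Cauchy–Schwarz inequality,
$$|\Pi(F)|\ge\sum_{h<\ell}\binom{z_h}2\ge\frac12\Big(\frac{|B_0|^2}\ell-|B_0|\Big)\ge\frac{\varepsilon^2n^2}{4\ell}.$$
The $\nu$-mass of the digraphs encoded by $F$ is $W(F;\Pi(F))$. Lemma 2(iii) and a sum over $F$ give (7). ∎

### 4.1 Proofs of Theorem 2 and Theorem 3

*Proof of Theorem 2.* Take $\psi=a$, so that $Z\le\exp(C_0N)$ by Proposition 1. Recall that $np^{1/3}=n/w$ and $N\ge n^{1/3}$.

For the upper bound, apply (6) with $\ell=\lceil C_1n/w\rceil$. If $C_1$ is a large enough constant, then
$$\mathbb P(H\ge\ell)\le3n^2\exp\Big(C_0N-\frac{C_1^2N}{27\theta}\Big)\le\exp(-N).$$

For the lower bound, take $m=\lfloor N/\log n\rfloor$ and $\ell=\lceil c_1n/w\rceil$, where $0<c_1\le\varepsilon/4$. For large $n$ we have $\ell\le2c_1n/w\le\varepsilon n/2$. Lemma 5 and (7) give
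$$\mathbb P(H<\ell)\le n(1+\delta/4)^{-m}+2\exp\Big(N+C_0N-\frac{\varepsilon^2N}{16c_1}\Big).$$
If $c_1$ is small enough, the second term is at most $\exp(-N)$. The first term is at most $\exp(-c'N/\log n)$ for some $c'=c'(\delta)>0$ and all large $n$. ∎

*Proof of Theorem 3.* The upper bound follows from Proposition 1 and Markov's inequality.

For the lower bound, take $m=\lceil\log^2n\rceil$, and let $a^*(G)$ count the acyclic orientations of $G$ that belong to $\mathcal G_m$. By Lemma 5 and Markov's inequality, whp $a(G)\le2a^*(G)$.

Now take $\psi=f$, so that $Z=1$ and $\nu(\mathcal G_m)=\mathbb E[a^*(G)/f(G)]$. Add (6) and (7) with $\ell=\lceil\varepsilon n/(4w)\rceil$. For large $n$ this gives
$$\mathbb E\big[a^*(G)/f(G)\big]\le3n^2\exp\Big(-\frac{\varepsilon^2N}{432\,\theta}\Big)+2n^m\exp\Big(-\frac{\varepsilon N}4\Big).$$
Since $m\log n=o(N)$, the right side is at most $\exp(-c'N)$ for some $c'>0$. Markov's inequality completes the proof. ∎

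## 5 The subcritical phase

Let $G=G(n,p)$ with $np\to d\in(0,2)$. Let $\tilde D$ be obtained by orienting the edges of $G$ with independent fair coins.

**Lemma 7.** *The random variables $2^{|G|}/a(G)$ are tight. Consequently, any property that holds whp for $\tilde D$ holds whp for $D$.*

*Proof.* Fix $\eta>0$. For a large enough constant $k_0$ and all large $n$, the expected number of directed cycles of $\tilde D$ longer than $k_0$ is at most
$$\sum_{k>k_0}(np/2)^k\le\eta.$$
So with probability at least $1-2\eta$, the conditional probability of such a cycle given $G$ is at most $\frac12$.

Let $E_0$ be the set of edges of $G$ that lie on cycles of length at most $k_0$. Then $\mathbb E|E_0|$ is bounded in $n$. On the event just described, at least half of the orientations of $G\setminus E_0$ are acyclic. Hence, by (2),
$$a(G)\ge a(G\setminus E_0)\ge2^{|G|-|E_0|-1}.$$
This proves tightness. The second claim follows because, for any set $\mathcal A$ of digraphs,
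$$\mathbb P(D\in\mathcal A\mid G)\le\frac{2^{|G|}}{a(G)}\,\mathbb P(\tilde D\in\mathcal A\mid G).\qquad∎$$

*Proof of Theorem 1(a).* Fix $\tau>0$. Let $X$ count the directed paths of $\tilde D$ with $k=\lfloor\tau\log n\rfloor$ arcs. Then
$$\mathbb EX=n(n-1)\cdots(n-k)\,(p/2)^k=n^{1-\tau\log(2/d)+o(1)}.$$
If $\tau>1/\log(2/d)$, then whp $X=0$.

Suppose that $\tau<1/\log(2/d)$. Paths with no common edge occur independently. Paths that use an edge in opposite directions cannot both occur. If two paths share $i$ arcs, forming $s\ge1$ maximal subpaths, then these subpaths cover $i+s$ vertices. Given the first path, there are at most $(k+1)^{3s}n^{k+1-i-s}$ choices for the second. Therefore
$$\operatorname{Var}X\le\mathbb EX\sum_{s\ge1}\sum_{i\le k}(k+1)^{3s}n^{1-s}(np/2)^{k-i}=O(k^3)\,\mathbb EX .$$
By Chebyshev's inequality, whp $X>0$. Lemma 7 transfers both conclusions to $D$. ∎

## 6 The dense phase

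Fix $p\in(0,1)$, let $G=G(n,p)$, and use the notation of Section 1.2.

### 6.1 Analysis of (1)

Differentiating the series gives $\varphi'(x)=-\varphi(qx)$. If $\varphi$ had no positive zero, it would be positive and decreasing on $[0,\infty)$. We would then have
$$\varphi(x)\ge\int_x^{x/q}\varphi(qt)\,dt\ge x(q^{-1}-1)\varphi(x),$$
which fails for large $x$. So $\xi$ exists, and $\varphi$ decreases on $[0,\xi]$. With $\beta=\varphi(q\xi)>0$, we have $\beta\le\varphi(q^j\xi)\le1$ for $1\le j\le\infty$.

Expanding $\varphi$ and using $\binom j2+\binom l2+jl=\binom{j+l}2$ gives
$$\sum_{j\ge0}\frac{\xi^jq^{\binom j2}(1-q^i)^j}{j!}\,\varphi(q^j\xi)=\sum_{r\ge0}\frac{\xi^rq^{\binom r2}(-q^i)^r}{r!}=\varphi(q^i\xi).$$
The term $j=0$ vanishes, so $P$ is stochastic. Moreover, uniformly in $i$,
$$P(i,1)\ge\xi p\beta,\qquad P(i,j)\le\beta^{-1}\xi^jq^{\binom j2}/j!. \tag{8}$$

Let $(Y_h)$ be the chain started from $Y_0=\infty$. By (8), for small $t>0$,
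$$\sup_i\sum_{j\ge2}P(i,j)\exp(tj)<1.$$
Hence, from any starting state, the sum of the states visited up to the next visit to 1 has an exponential moment, and so does the number of steps. In particular there is a unique stationary law, and its mean $\mu$ is finite. Applying Cramér's theorem to the excursions from 1, we find for each $\eta>0$ a constant $c>0$ such that, for all large $k$,
$$\mathbb P(|Y_1+\dots+Y_k-\mu k|>\eta k)\le\exp(-ck). \tag{9}$$

For a finite sequence $z=(z_1,\dots,z_k)$ of positive integers, put $z_0=\infty$ and let $\pi(z)=\mathbb P(Y_1=z_1,\dots,Y_k=z_k)$. The product of transition probabilities telescopes to
$$\pi(z)=\xi^{z_1+\dots+z_k}\,\varphi(q^{z_k}\xi)\prod_{h=1}^k\frac{q^{\binom{z_h}2}(1-q^{z_{h-1}})^{z_h}}{z_h!}. \tag{10}$$

The *layers* $S_1,\dots,S_k$ of an acyclic digraph are obtained by repeatedly removing all sources, and $H=k-1$. An ordered partition is the layer sequence of an acyclic orientation of $g$ exactly when each $S_h$ is independent and each vertex of $S_{h+1}$ has a neighbour in $S_h$. That orientation is then unique.

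### 6.2 Proof of Theorem 1(c)

We first count orientations with a random greedy procedure.

**Lemma 8.** *Whp $a(G)\ge n!\,\xi^{-n}\exp(-o(n))$.*

*Proof.* Run $(Y_h)$ independently of $G$, up to the first $k$ for which
$$T=Y_1+\dots+Y_k\ge n-n^{2/3}.$$
Declare failure if one of $Y_1,\dots,Y_k$ exceeds $J=(\log n)^{2/3}$. By (8) this has probability $o(1)$.

Otherwise, build sets $S_1,\dots,S_k$ of sizes $Y_1,\dots,Y_k$, one vertex at a time. Suppose that $t$ vertices have been used, $r$ of them in the current set $S_h$. A *candidate* is an unused vertex that has no neighbour among these $r$ vertices and, if $h>1$, has a neighbour in $S_{h-1}$. Declare failure if the number of candidates is less than
$$(1-n^{-1/10})(n-t)\,q^r(1-q^{Y_{h-1}}). \tag{11}$$
Otherwise choose a uniform candidate.

We claim that failure has probability $o(1)$. Condition on the chain. Generate $G$ from an array $\omega(t,y)$ of independent Bernoulli$(p)$ variables, joining the $t$-th chosen vertex to a still unused vertex $y$ exactly when $\omega(t,y)=1$. The pairs left over when the procedure stops are sampled independently.

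At a given step, let $t_0$ be the number of vertices in the sets before $S_{h-1}$, with $t_0=0$ if $h=1$. Let $U$ be the set that was unused after $t_0$ choices. The rows $t_0+1,\dots,t$ of the array are independent of $U$. So the number of $y\in U$ whose entries in these rows have the pattern required of a candidate is binomial, with parameters $n-t_0$ and $q^r(1-q^{Y_{h-1}})$. Its mean is at least $n^{2/3-o(1)}$. All but at most $2J$ of these vertices are still unused, and so are candidates. Chernoff's bound and a union bound over $t$ prove the claim.

Thus whp $G$ is such that the procedure succeeds with conditional probability at least $\frac12$. Fix such a graph and a possible output $(S_1,\dots,S_k)$, with sizes $z$ of sum $T$. There are $\prod_h z_h!$ orders in which its vertices can be chosen. By (10) and (11), the probability of succeeding with this output is at most
$$\frac{\xi^T\,(n-T)!}{n!\,(1-n^{-1/10})^T}=\frac{\xi^n}{n!}\exp(o(n)),$$
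uniformly over outputs. So there are at least $n!\,\xi^{-n}\exp(-o(n))$ distinct outputs.

Each output is the layer sequence of an acyclic orientation of an induced subgraph that omits at most $n^{2/3}$ vertices. There are $\exp(o(n))$ such subgraphs, and by (2) each has at most $a(G)$ acyclic orientations. ∎

*Proof of Theorem 1(c).* Let $z$ be a sequence with sum $n$. By (10), the expected number of acyclic orientations of $G$ with layer sizes $z$ is
$$\frac{n!\,\xi^{-n}\,\pi(z)}{\varphi(q^{z_k}\xi)}\le\beta^{-1}n!\,\xi^{-n}\,\pi(z).$$
Distinct sequences with sum $n$ correspond to disjoint events for the chain.

Fix $0<\eta<\lambda$, where $\lambda=1/\mu$. If $z$ has more than $(\lambda+\eta)n$ terms, then on its event the first $\lfloor(\lambda+\eta)n\rfloor$ states of the chain sum to at most $n$. If $z$ has fewer than $(\lambda-\eta)n$ terms, then on its event the first $\lceil(\lambda-\eta)n\rceil$ states sum to at least $n$. By (9), both possibilities have exponentially small probability.

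So for some $c>0$ and all large $n$, the expected number of acyclic orientations with $|H+1-\lambda n|>\eta n$ is at most $n!\,\xi^{-n}\exp(-cn)$. By Markov's inequality and Lemma 8, whp these orientations form an exponentially small fraction of all acyclic orientations of $G$. ∎
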